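\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}\newcommand{\cH}{\mathcal H}
\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Non-degeneracy of derived anticyclotomic heights]
{On the non-degeneracy of derived anticyclotomic heights for elliptic curves of arbitrary rank}
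\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Mazur and Bertolini--Darmon predicts that, when the anticyclotomic
$p$-adic height of an elliptic curve vanishes for reasons of sign, the second derived
height is as non-degenerate as an alternating form can be. For $p=2$ and any $E/\Q$
satisfying mild hypotheses, we prove this for infinitely many imaginary quadratic
fields. For $p\geqslant5$ we prove the analogous statement over infinitely many CM
fields of degree $2p$. The rank of $E$ is arbitrary, and nothing is assumed about
its Tate--Shafarevich group.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivating question}
Let $E/\Q$ be an elliptic curve of conductor $N$ with good ordinary reduction at
$p$. Put $T=T_pE$, $V=V_pE$ and
\[
r=\dim_{\Q_p}\Sel(\Q,V).
\]
Let $K$ be an imaginary quadratic field with $\Sel(K,V)=\Sel(\Q,V)$; by Kolyvagin,
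this holds if $L(E^K,1)\ne0$. Complex conjugation then forces the anticyclotomic
$p$-adic height to be zero. Its place is taken by the derived heights $h^{(n)}$ of
Bertolini--Darmon \cite{BD95} and Howard \cite{Ho}. These are defined on a filtration
\begin{equation}\label{eq:fil}
\Sel(K,V)=S^{(1)}=S^{(2)}\supset S^{(3)}\supset\cdots,
\end{equation}
in which $S^{(n+1)}$ is the null space of $h^{(n)}$.

For $r=2$, Castella--Hsieh \cite{CH} compute a generalized Kato class in terms of the
first non-zero derived height $h^{(\rho)}$, where $\rho$ is the order of vanishing of
the anticyclotomic theta element $\Theta_{E/K}$. Their argument gives no bound for
$\rho$. They find by computer that $\rho=2$ for $21$ triples $(E,p,K)$.

\begin{question}\label{q}
Given $E$, of any rank, can one choose the field so that the filtration
\eqref{eq:fil} drops as far as possible at $h^{(2)}$?
\end{question}

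\subsection{A conjecture of Mazur and Bertolini--Darmon}
More generally, let $k$ be an imaginary abelian field with $\Sel(k,V)=\Sel(\Q,V)$.
Let $k_\infty/k$ be a $\Z_p$-extension which is \emph{anticyclotomic}, meaning that
complex conjugation acts on its Galois group by $-1$. We again have a filtration
\eqref{eq:fil}. Since $h^{(2)}$ is alternating, the best one can hope for is
\[
S^{(3)}=0\quad(r\text{ even}),\qquad \dim S^{(3)}\leqslant1\quad(r\text{ odd}).
\]
When this holds we say that $E$ is \emph{maximally non-degenerate} over $k_\infty/k$.
The following is the case of \cite[Conj.~3.8]{BD95} (see also \cite{Ma83}) in which
the twist $E^K$ has rank zero.

\begin{conj}[Mazur, Bertolini--Darmon]\label{conj}
If $K$ is imaginary quadratic and $\Sel(K,V)=\Sel(\Q,V)$, then $E$ is maximally
non-degenerate over the anticyclotomic $\Z_p$-extension of $K$.
\end{conj}

For $r\leqslant1$ there is nothing to prove. For $r\geqslant2$ the only cases we know
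in the literature are numerical verifications, made one triple $(E,p,K)$ at a time.
The transcendence method of Bertrand \cite{Be} concerns first heights of algebraic
points, and does not apply to $h^{(2)}$. The recent work \cite{CF} on CM curves of
rank two treats a configuration of ranks in which the first height suffices, under a
non-vanishing hypothesis.

\subsection{Main results}

\begin{thmA}
Let $p=2$, and let $E/\Q$ have good ordinary reduction at $2$. Assume that
\begin{itemize}
\item $E(\Q)[2]=0$,
\item $E$ has multiplicative reduction at a prime $v_0$ with $\ord_{v_0}(\Delta_E)$ odd.
\end{itemize}
Then there are infinitely many imaginary quadratic fields $K$, of discriminant prime
to $N$ and with $2$ split, such that $\Sel(K,V)=\Sel(\Q,V)$ and $E$ is maximally
non-degenerate over the anticyclotomic $\Z_2$-extension of $K$.
\end{thmA}

\begin{thmB}
Let $p\geqslant5$ be a prime of good ordinary reduction for $E$, and let $K$ be an
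imaginary quadratic field unramified at $p$. Assume that
\begin{itemize}
\item $G_\Q\to\mathrm{Aut}(E[p])$ is surjective and $a_p(E)\not\equiv\pm1\pmod p$,
\item $p\nmid\ord_v(j_E)$ whenever $\ord_v(j_E)<0$,
\item $\Sel_p(E^K/\Q)=0$.
\end{itemize}
Then there are infinitely many cyclic fields $F$ of degree $p$ such that $k=KF$
satisfies $\Sel(k,V)=\Sel(\Q,V)$, and $E$ is maximally non-degenerate over every
anticyclotomic $\Z_p$-extension of $k$ outside a hypersurface in the space
$\mathbf P^{p-1}(\Q_p)$ of all such extensions.
\end{thmB}

If $E$ has no complex multiplication and $L(E^K,1)\neq0$, then by theorems of Serre
and Kolyvagin the hypotheses of Theorem~B hold for a set of primes $p$ of density one.
We take the hypersurface to contain all extensions in which some prime above $p$ is
unramified.

Let $\Lambda=\Z_p[[\Gal(k_\infty/k)]]$, with augmentation ideal $J$, and let $\fX$ be
the Pontryagin dual of $\Sel_{p^\infty}(E/k_\infty)$. By \eqref{eq:control} below, the
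theorems determine $\fX$ at $J$.

\begin{corC}
Let $k_\infty/k$ be one of the extensions provided by Theorem~A or~B, and suppose
that $r$ is even. Then $\fX$ is $\Lambda$-torsion and
\[
\fX_J\simeq(\Lambda_J/J^2)^{\oplus r}.
\]
In particular, its characteristic ideal vanishes to order exactly $2r$ at the trivial
character.
\end{corC}

\begin{rem}
The anticyclotomic main conjecture identifies this characteristic ideal with the
square of a theta element. Whenever it holds at $J$, Corollary~C says that the theta
element vanishes to order exactly $r$, in accordance with the $p$-adic
Birch--Swinnerton-Dyer conjecture of \cite{BD96}. We do not prove the main conjecture
for our fields.
\end{rem}

\begin{rem}
Conjecture~\ref{conj} is usually posed for odd $p$ and for every $K$. In that form it
remains open: we reach quadratic fields only for $p=2$, and the fields we construct
form a sparse set. We also prove nothing about the complex $L$-function.
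\end{rem}

\subsection{Outline of the proofs}
Heights attached to tamely ramified characters of finite order, in the style of
Mazur--Tate \cite{MT}, can be controlled by the Chebotarev density theorem. We
construct $\Z_p$-extensions whose second derived height is congruent to such a height.

\begin{itemize}
\item\emph{Step 1: Integrality.} We express $h^{(2)}$ as an obstruction to lifting
cocycles over $\Q$, that is, as a Massey product (\emph{cf.} \cite{LLSWW}). It is
integral once the Selmer group of one twist of $E$ is zero. The Tate--Shafarevich
group of $E$ itself plays no role.

\item\emph{Step 2: Tame heights.} For $p=2$ the obstruction reduces modulo $2$ to the
\emph{first} height of a genus character. For odd $p$ it reduces to a quadratic
function of a ring class character. In both cases we prescribe it by commutators in
nilpotent Galois groups. For $p=2$ these are the governing fields of Smith \cite{Sm}.
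For odd $p$ we also use a pigeonhole device in the manner of \cite{KLR}.

\item\emph{Step 3: Prescribing the first layer.} For $p=2$ we obtain $K$ from a
solution in primes of $q_1+cq_2=n^m$, following an idea used for class groups in
\cite{DMW}. For odd $p$ we lift the ring class character to characteristic zero after
a twist of order $p$, using auxiliary primes as in \cite{Ra}.
\end{itemize}

\section{Derived heights and lifts of cocycles}

\subsection{Notation}
Let $L/\Q_p$ be a finite extension, with integers $\cO$ and uniformizer $\pi$. We
extend the scalars of $T$ and $V$ without changing notation. Global cochains are
taken on the Galois group with ramification restricted to a sufficiently large finite
set $\Sigma$. We write $G_v\supset I_v$ for decomposition and inertia groups, a dot for
the Weil pairing, and a bar for reduction modulo $\pi$. For $1$-cochains,
\[
da(\sigma,\tau)=a(\sigma)+\sigma a(\tau)-a(\sigma\tau),\qquad
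(a\cup b)(\sigma,\tau)=a(\sigma)\cdot\sigma b(\tau).
\]
At $p$ we have the ordinary filtration $0\to T^+\to T\to T^-\to0$, with $T^-$ unramified.

Let $k$ be a number field, and let $U$ be an $L$-representation of $G_k$, unramified
almost everywhere, whose composition factors are characters of finite order. For
$v\nmid p$ we have $H^1(k_v,V\otimes U)=0$. For $v\mid p$ the groups $H^0$ and $H^2$ of
$V^\pm\otimes U$ vanish. Hence
\[
H^1_f(k_v,V\otimes U):=H^1(k_v,V^+\otimes U)\subset H^1(k_v,V\otimes U)
\]
and the quotient $H^1(k_v,V^-\otimes U)$ are exact functors of $U$.

A local cocycle, with values in $V\otimes U$ or in a lattice, is \emph{finite} if its
class in $H^1(k_v,V\otimes U)$ lies in $H^1_f$; for $v\nmid p$ this is no condition.
Let $\Sel(k,V\otimes U)$ be the space of everywhere finite classes, and put
$H^2_f(k,V\otimes U)=\Sel(k,V\otimes U^*)^*$. These are the two cohomology groups of a
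Selmer complex \cite[Ch.~6]{Ne}. So a short exact sequence $0\to U'\to U\to U''\to0$
gives an exact sequence
\begin{equation}\label{eq:les}
0\to\Sel(k,V\otimes U')\to\Sel(k,V\otimes U)\to\Sel(k,V\otimes U'')
\xrightarrow{\ \delta\ }H^2_f(k,V\otimes U'),
\end{equation}
which is functorial and compatible with restriction.

\subsection{The derived filtration}
For $\ell\in H^1(k,L)$, let $U_n(\ell)=L[t]/(t^n)$, with $\sigma$ acting by
$\exp(\ell(\sigma)t)$. Put
\[
S^{(n)}_\ell=\mathrm{im}\bigl(\Sel(k,V\otimes U_n(\ell))\to\Sel(k,V)\bigr).
\]
When $\ell$ cuts out $k_\infty$, this is the filtration \eqref{eq:fil}, and $h^{(n)}$
is given by $\delta$. Suppose that the primes above $p$ ramify in $k_\infty$. The
control theorem identifies $\Sel(k,V\otimes U_n(\ell))$ with the dual of
$(\fX/J^n\fX)\otimes\Q_p$. Therefore
\begin{equation}\label{eq:control}
\fX_J\simeq\Lambda_J^{e_\infty}\oplus\bigoplus_i(\Lambda_J/J^i)^{e_i},\qquad
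\dim S_\ell^{(n)}=e_\infty+\sum_{i\geqslant n}e_i
\end{equation}
(see \cite[\S4]{Ho} and \cite[Ch.~9, 11]{Ne}).

For the rest of this section, $k$ is an imaginary abelian field with
$\Sel(k,V)=\Sel(\Q,V)$. Thus $\Sel(\Q,V(\theta))$ and $H^2_f(\Q,V(\theta))$ vanish for
every non-trivial character $\theta$ of $\Gal(k/\Q)$.

\begin{lem}\label{lem:open}
For every $\ell\in H^1(k,L)^-$ we have $S^{(2)}_\ell=\Sel(k,V)$. The function
$\ell\mapsto\dim S^{(3)}_\ell$ is upper semicontinuous for the Zariski topology of the
affine space $H^1(k,\Q_p)^-$ over $\Q_p$.
\end{lem}

\begin{proof}
The map $\delta:\Sel(k,V)\to H^2_f(k,V)$ attached to $U_2(\ell)$ is linear in $\ell$.
Complex conjugation negates $\ell$ and fixes the source and the target, so $\delta=0$.
Hence $\Sel(k,V\otimes U_3(\ell))$ has dimension $2r+\dim S^{(3)}_\ell$.

Take the Iwasawa algebra of the compositum of all anticyclotomic $\Z_p$-extensions,
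divide by the cube of its augmentation ideal, and invert $p$. Call the result $A$. The
functor $U\mapsto\Sel(k,V\otimes U)$ on $A$-modules of finite length is left exact, so
it equals $\Hom_A(P,U)$ for a module $P$ of finite length. A presentation of $P$
exhibits $\Hom_A(P,U_3(\ell))$ as the kernel of a matrix whose entries are polynomials
in $\ell$.
\end{proof}

\subsection{Descent to $\Q$}
Let $\chi$ be an odd character of $\Gal(k/\Q)$, and put $\chi_1=\chi$ and
$\chi_2=\chi^{-1}$. Take cocycles $\ell_i:G_\Q\to\cO(\chi_i)$. Let
$\cU_i=\cO\oplus\cO t_i$, with
\[
\sigma(1)=1+\ell_i(\sigma)t_i,\qquad\sigma(t_i)=\chi_i(\sigma)t_i,
\]
and put $\cU=\cU_1\otimes\cU_2=\cO[t_1,t_2]/(t_1^2,t_2^2)$. A cochain
\begin{equation}\label{eq:lift}
x+t_1x_1+t_2x_2+t_1t_2x_3
\end{equation}
with values in $V\otimes\cU$ is a cocycle if and only if
\begin{equation}\label{eq:cocycle}
dx=0,\qquad dx_i=-\ell_i\cup x\ \text{ in }V(\chi_i)\quad(i=1,2),\qquad dx_3=-z,
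\end{equation}
where
\begin{equation}\label{eq:z}
z(\sigma,\tau)=\chi_1(\sigma)\ell_2(\sigma)\,\sigma x_1(\tau)
+\chi_2(\sigma)\ell_1(\sigma)\,\sigma x_2(\tau)
+\ell_1(\sigma)\ell_2(\sigma)\,\sigma x(\tau).
\end{equation}
By \eqref{eq:les}, every Selmer cocycle $x$ has Selmer lifts $x+t_ix_i$ to
$V\otimes\cU_i$.

\begin{lem}\label{lem:descent}
If $\chi^2=1$, assume that $\ell_1=\ell_2$. Put $\ell=(\ell_1+\ell_2)|_{G_k}$. Let $x$
represent a class in $S^{(3)}_\ell$, and let $x+t_ix_i$ be Selmer lifts. Then there is
a $V$-valued cochain $x_3$ for which \eqref{eq:lift} is a Selmer cocycle.
\end{lem}

\begin{proof}
The class of $x$ has a unique Selmer lift to $V\otimes\cU/(t_1t_2)$, and
$x+t_1x_1+t_2x_2$ represents it. So it suffices to lift the class of $x$ to
$\Sel(\Q,V\otimes\cU)$. Put $\mathfrak m=(t_1,t_2)$. Then $\cU\otimes L$ is a quotient
of $A=L[t_1,t_2]/\mathfrak m^3$, on which $G_\Q$ acts by
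\[
\sigma f=\exp(\ell_1(\sigma)t_1+\ell_2(\sigma)t_2)\,
f(\chi_1(\sigma)t_1,\chi_2(\sigma)t_2).
\]

If $\chi^2=1$, the subalgebra generated by $t_1+t_2$ is $G_\Q$-stable and is isomorphic
to $U_3(\ell)$ over $k$. Averaging a lift of $x$ over $\Gal(k/\Q)$ gives the result.

If $\chi^2\neq1$, the Selmer lift of $x$ to $A/\mathfrak m^2$ has an obstruction
\[
o\in H^2_f(\Q,V\otimes\mathfrak m^2)=H^2_f(\Q,V)\,t_1t_2 .
\]
Restrict to $k$ and set $t_1=t_2=t$. We obtain a lift of $x$ to $U_2(\ell)$ whose
obstruction to lifting to $U_3(\ell)$ is $\mathrm{res}(o)$. Any two Selmer lifts of $x$
to $U_2(\ell)$ have the same obstruction, because $S^{(2)}_\ell=\Sel(k,V)$. Hence
$\mathrm{res}(o)=0$, and so $o=0$.
\end{proof}

Define the Selmer group of $(V/T)(\chi_i)$ by the images of the local groups
$H^1_f(\Q_v,V(\chi_i))$.

\begin{lem}\label{lem:integral}
Suppose that this Selmer group is zero. Let $x$ be a $T$-valued Selmer cocycle which
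has, at every place, a finite local lift to $T\otimes\cU_i$. Then $x$ has a Selmer lift
$x+t_ix_i$ in which $x_i$ is $T$-valued.
\end{lem}

\begin{proof}
Take any Selmer lift. By \eqref{eq:cocycle}, $x_i$ modulo $T$ is a cocycle in
$(V/T)(\chi_i)$. If $x+t_ix_{i,v}$ is the given lift at $v$, then $x_i-x_{i,v}$ is a
finite cocycle in $V(\chi_i)$ that is congruent to $x_i$ modulo $T$. So $x_i$ modulo
$T$ is a Selmer cocycle, hence a coboundary. Subtract a lift of this coboundary from
$x_i$.
\end{proof}

\section{Tame heights}

In this section $p\ne3$. We call a prime $q\nmid Np$ \emph{silent} if its Frobenius
acts on $E[p]$ as an element of order $3$ of $\mathrm{SL}_2(\F_p)$. Then
$q\equiv1\pmod p$, and $E[p]$ and its quadratic twists have no cohomology over $\Q_q$
in any degree. At such a prime all the local lifts we need exist, and all local
pairings vanish.

Let $\theta$ be a character with $\theta^2=1$. Let $W$ be a finite $\F_p[G_\Q]$-module
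with an equivariant pairing $\langle\ ,\ \rangle:W\times W\to\mu_p(\theta)$. Let $X,Y$
be cocycles in $W$, and suppose that $X\cup Y=d\varphi$. Let $G'$ be a subgroup of
$G_\Q$ acting trivially on $W$, $\mu_p$ and $\F_p(\theta)$.

\begin{lem}\label{lem:heis}
\textup{(a)} The cochain $\varphi$ is a homomorphism on $[G',G']$, and for $g,h\in G'$,
\[
\varphi([g,h])=\langle X(h),Y(g)\rangle-\langle X(g),Y(h)\rangle .
\]

\textup{(b)} Let $\tau\in[G',G']$. Let $\sigma\in G_\Q$ have profinite order prime to
$p$, act trivially on $\mu_p$ and $\F_p(\theta)$, and satisfy $X(\sigma)=Y(\sigma)=0$.
Let $q\ne p$ be unramified, with Frobenius $\tau\sigma$, in a finite Galois extension
through which all these data factor. Then $X$ and $Y$ vanish on $G_q$. Moreover, for
each ramified $\psi\in\Hom(G_q,\F_p)$,
\[
\inv_q(\psi\cup\varphi)=c_\psi(\varphi(\tau)),
\]
where $c_\psi:\mu_p\to\F_p$ is an isomorphism depending only on $\psi$.
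\end{lem}

\begin{proof}
On $G'$ the cocycles $X,Y$ are homomorphisms, and
$\varphi(gh)=\varphi(g)+\varphi(h)-\langle X(g),Y(h)\rangle$. Apply this to
$gh=[g,h]hg$ to get (a).

On the closed group generated by $\sigma$, the cochain $\varphi$ is a homomorphism to a
$p$-group, so $\varphi(\sigma)=0$. Hence $X(\tau\sigma)=Y(\tau\sigma)=0$ and
$\varphi(\tau\sigma)=\varphi(\tau)$. Thus $\varphi|_{G_q}$ is the unramified
homomorphism sending Frobenius to $\varphi(\tau)$, and (b) follows from local duality.
\end{proof}

We also use the following standard fact. Suppose that $G_\Q\to\mathrm{Aut}(E[p])$ is
onto. Then $E[p]$ is absolutely irreducible and $H^1(\mathrm{GL}_2(\F_p),E[p])=0$, so
\begin{equation}\label{eq:onto}
\text{$n$ independent classes in $H^1(\Q,E[p])$ map $G_{\Q(E[p])}$ onto $E[p]^n$.}
\end{equation}
The same holds on $G_{\Q(E[p])}\cap G_{\Omega}$, if $\Omega/\Q$ is a Galois extension
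which is abelian over $\Q$ or, when $p\geqslant5$, solvable. Indeed, $E[p]^n$ has no
non-zero quotient on which the corresponding term of the derived series of $G_\Q$ acts
trivially.

\section{Proof of Theorem A}

Here $p=2$ and $L=\Q_2$. The hypotheses give $\Gal(\Q(E[2])/\Q)\simeq S_3$. Fix an
element $\sigma$ of the closed commutator subgroup of $G_\Q$ which generates a pro-$3$
group and acts non-trivially on $E[2]$. Then $\sigma-1$ is invertible on $T$.

Since $\sqrt{\Delta_E}\in\Q(\mu_{8N})$, every element of $G_{\Q(\mu_{8N})}$ has order $3$
on $E[2]$ after multiplication by a power of $\sigma$. So there are infinitely many
silent primes in every reduced residue class contained in $1+8N\Z$.

\subsection{Local lifts}
A good ordinary reduction at $2$ is always anomalous, so local lifts may have
denominators. These disappear when enough layers of the tower are unramified.

\begin{lem}\label{lem:local}
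There is an integer $j\geqslant1$, depending only on $E$, with the following property.
Let $v\in\{2,v_0\}$, and let $\ell:G_v\to2\Z_2$ be a homomorphism with
$\ell(I_v)\subset2^j\Z_2$. Form the $G_v$-module $\cU$ with $\chi=1$ and
$\ell_1=\ell_2=\ell$. Then every finite cocycle $x:G_v\to T$ has a finite lift
\[
x+(t_1+t_2)x'+t_1t_2x''
\]
in which $x'$ and $x''$ take values in $2T$.
\end{lem}

\begin{proof}
Let $u:G_v\to\Z_2$ be an unramified surjection, and let $G_v$ act on $\Z_2[A]/(A^3)$ by
$(1+A)^u$. We first show that $x$ has a finite lift to $T\otimes\Z_2[A]/(A^3)$.

At $v_0$ the component group has odd order. So the class of $x$ is inflated from
$H^1(G_v/I_v,T^{I_v})$, and it lifts because $G_v/I_v$ has cohomological dimension one.

At $2$ the class of $x$ comes from $E(\Q_2)\widehat\otimes\Z_2$. Norm maps on points are
surjective in unramified extensions \cite[Cor.~4.4]{Ma72}, so $x$ lifts to a
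norm-compatible system of Kummer classes in the unramified $\Z_2$-tower. Kummer classes
have unramified image in $H^1(T^-)$, and $V^-\otimes\Z_2[A]/(A^3)$ has no non-zero
unramified classes. The resulting lift is therefore finite.

Now let $v=2$. Choose $u':G_2\to\Z_2$ which is surjective on inertia, and let $G_2$ act
on $\Q_2[A,A']/(A,A')^3$ by $(1+A)^u(1+A')^{u'}$. By exactness of $H^1_f$, our lift
extends to a finite cocycle in $V\otimes\Q_2[A,A']/(A,A')^3$. Choose $j$ so that
$2^{j-1}$ clears its denominators. One value of $j$ serves for all $x$, since
$H^1(\Q_2,T)$ is finitely generated and coboundaries lift integrally.

Write $\ell=au+bu'$, with $a\in2\Z_2$ and $b\in2^j\Z_2$. The substitution
\[
1+A\mapsto(1+at_1)(1+at_2),\qquad 1+A'\mapsto(1+bt_1)(1+bt_2)
\]
is $G_2$-equivariant. It sends $A$ into $2\cU$ and $A'$ into $2^j\cU$, and so gives the
required lift. At $v_0$ we have $\ell=au$, and the first substitution suffices.
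\end{proof}

\subsection{An equation in primes}
The next lemma is a Chebotarev version of a simple case of \cite{BKW}.

\begin{lem}\label{lem:circle}
Let $M$ be even, and let $\Omega/\Q$ be a finite Galois extension whose maximal abelian
subfield is $\Q(\mu_M)$. Let $\sigma_1,\sigma_2\in\Gal(\Omega/\Q)$, with $\sigma_1$
trivial on $\mu_M$. Let $m\geqslant2$, and let $c$ be a positive multiple of $M$ with
the same prime factors as $M$. Then
\[
q_1+cq_2=n^m
\]
has solutions in which $q_1,q_2$ are arbitrarily large primes with Frobenius classes
$\sigma_1,\sigma_2$.
\end{lem}

\begin{proof}
Put $P=Z^m$ and $g(\alpha)=\sum_{n\leqslant Z}e(\alpha n^m)$. Put
$f_i(\alpha)=\sum(\log q)e(\alpha q)$, summed over the primes $q\leqslant P$ with
Frobenius class $\sigma_i$. The weighted number of solutions is
$\int_0^1f_1(\alpha)f_2(c\alpha)g(-\alpha)\,d\alpha$. Take as major arcs the intervals
$|\alpha-a/b|\leqslant(\log P)^C/P$ with $b\leqslant(\log P)^C$.

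For $C$ large we have $g(\alpha)\ll Z(\log P)^{-2}$ on the minor arcs, by Weyl's
inequality and \cite[Thms.~4.1, 4.2]{Va}. By Cauchy--Schwarz and Parseval, the minor arcs
contribute $O(PZ/\log P)$.

Let $a_i\in(\Z/M)^\times$ be the image of $\sigma_i$. Since
$\Omega\cap\Q^{\rm ab}=\Q(\mu_M)$, the Siegel--Walfisz theorem for number fields
\cite{Go} shows that the primes in $f_i$ are equidistributed among the reduced classes
modulo $bM$ lying over $a_i$. The error saves any power of $\log P$, uniformly for
$b\leqslant(\log P)^C$. The usual evaluation of the major arcs therefore gives
$(\mathfrak I\prod_w\delta_w+o(1))PZ$, where $\mathfrak I>0$ and $\delta_w$ is the local
density at the prime $w$.

For $w\nmid M$, with $n$ random and $q_2$ a random unit modulo $w$, the element
$n^m-cq_2$ is a unit with probability $1-1/w$. Hence $\delta_w=1$. For $w\mid M$ we have
$\delta_w>0$, because $(q_1,q_2,n)=(1-ca_2,a_2,1)$ is a non-singular solution in the
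required classes. So the weighted count is $\gg PZ$. Solutions with $q_1$ or $q_2$
bounded contribute only $O(Z\log P)$.
\end{proof}

\subsection{Construction of $K$}\label{ss:K}

\emph{A twist with trivial Selmer group.} Choose a prime $w_0\equiv7\pmod8$, not
dividing $N$, such that every prime of $N$ other than $v_0$ is inert in
$\Q(\sqrt{-w_0})$. Since $v_0\,\|\,N$, we can choose the splitting of $v_0$ so that the
twist of $E$ by $-w_0$ has root number $+1$. Its $2$-Selmer group then has even
dimension \cite{Mo}.

Suppose that the $2$-Selmer group of the current twist $E^{D'}$ has dimension at least
two. By \eqref{eq:onto}, there is a prime $w\equiv1\pmod{8ND'}$, split in $\Q(E[2])$, at
which this group maps onto the two-dimensional group of unramified classes. Twisting by
$w$ lowers the dimension by two \cite[Prop.~3.3]{MR}. Repeating this, we reach a negative
square-free integer $D_1\equiv1\pmod8$ with $\Sel_2(E^{D_1})=0$, which is in the same
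square class as $-w_0$ at the primes of $N$.

\emph{Silent primes.} For each prime $w\mid D_1$ choose two new silent primes
$s_w,s'_w\equiv1\pmod{8N}$. We require them to be non-residues modulo $w$, residues
modulo the other primes of $D_1$, and residues modulo all the other chosen silent primes.
Put
\[
d_0=|D_1|\prod_{w\mid D_1}s_ws'_w .
\]

\emph{A governing element.} Choose a basis of the lattice of Selmer classes in
$H^1(\Q,T)$, and represent it by cocycles that vanish at $\sigma$. Let $\mathcal S$ be
the $\Z_2$-span of these cocycles. The lattice is saturated, so
$\bar{\mathcal S}=\mathcal S/2$ embeds in $\Sel_2(E)$ and has dimension $r$.

For $x,y\in\mathcal S$, the Brauer class $\bar x\cup\bar y$ is locally trivial. So
$\bar x\cup\bar y=d\varphi_{x,y}$, and we may take $\varphi_{x,y}$ bilinear in $(x,y)$.
Let $\alpha,\beta$ be linear forms on $\bar{\mathcal S}$, and let $e_1,e_2$ be a basis of
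$E[2]$. By \eqref{eq:onto} there are $g,h\in G'=G_{\Q(E[2])}$ with
$\bar x(g)=\alpha(x)e_1$ and $\bar x(h)=\beta(x)e_2$ for all $x$.
Lemma~\ref{lem:heis}(a) gives
\[
\varphi_{x,y}([g,h])=\alpha(x)\beta(y)+\beta(x)\alpha(y).
\]
These forms span the alternating forms. So we can fix $\tau\in[G',G']$ such that
\begin{equation}\label{eq:rank}
(x,y)\mapsto\varphi_{x,y}(\tau)\ \text{ has rank }2\lfloor r/2\rfloor
\text{ on }\bar{\mathcal S}.
\end{equation}

\emph{The last two primes.} Let $\Omega\supset\Q(E[2])$ be a finite Galois extension
through which all $\bar x$ and $\varphi_{x,y}$ factor. After adjoining roots of unity,
its maximal abelian subfield is $\Q(\mu_M)$, with $M$ divisible by $8Nd_0$ and by every
prime ramified in $\Omega$.

Put $\sigma_1=\tau\sigma$, which is trivial on $\mu_M$. Choose $\sigma_2$ so that the
primes with Frobenius $\sigma_2$ are silent, congruent to $1$ modulo $8N$, non-residues
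modulo each $s_w$, and residues modulo the other primes of $d_0$. Put $m=2^jM$, with $j$
as in Lemma~\ref{lem:local}. Lemma~\ref{lem:circle} gives arbitrarily large primes
$q_1,q_2$, with Frobenius classes $\sigma_1,\sigma_2$, such that
\begin{equation}\label{eq:goldbach}
q_1+M^2d_0q_2=n^m .
\end{equation}
They are distinct and silent. Put
\[
D=-d_0q_1q_2,\qquad K=\Q(\sqrt D).
\]
Let $\eta$ be the quadratic character of $K$. Let $\ell:G_K\to\Z_2$ be a surjection
cutting out the anticyclotomic extension $K_\infty$.

We note that
\begin{equation}\label{eq:nonsplit}
\ell\text{ vanishes on }G_{K_v}\text{ if }v\neq2\text{ does not split in }K .
\end{equation}
Indeed, $\ell|_{G_{K_v}}$ is unramified, hence invariant under $G_v$, and it is also
anti-invariant.

\begin{prop}\label{prop:K}
\textup{(a)} $\Sel_2(E^K)=0$, the prime $2$ splits in $K$, and the primes of $N$ other
than $v_0$ are inert.

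\textup{(b)} $\ell$ maps the inertia groups above $2$ into $2^j\Z_2$.

\textup{(c)} The first layer of $K_\infty/K$ is $K(\sqrt{q_1})$.
\end{prop}

\begin{proof}
(a) The quotient $D/D_1$ is a product of silent primes, and it is a square at every place
dividing $2ND_1\infty$. So $E^D$ and $E^{D_1}$ define the same local conditions in
$H^1(\Q,E[2])$, and $D$ and $D_1$ have the same behaviour at $2N$.

(b) Fix an embedding $K\hookrightarrow\Q_2$. By class field theory,
$\ell((\gamma))=\frac b4\log(\gamma/\bar\gamma)$ for $\gamma\in K^\times$ prime to $2$,
where $b$ generates the image of inertia and the bar is now complex conjugation.

Take $\gamma=q_1+M\sqrt D$, of norm $q_1n^m$. By \eqref{eq:goldbach}, $n$ is prime to
$2D$. No prime factor of $n$ divides $\gamma$, whose trace is $2q_1$. Hence
$(\gamma)=\mathfrak q\mathfrak n^m$ for an ideal $\mathfrak n$, where
$\mathfrak q^2=(q_1)$. Since $\ell(\mathfrak q)=0$, we get
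$\frac b4\log(\gamma/\bar\gamma)\in m\Z_2$. The logarithm has the same valuation as $2M$,
so $2^j\mid b$.

(c) By (b) the first layer is unramified over $K$. So it is $K(\sqrt d)$ for a
discriminant $d$ dividing $D$, with $d\neq1,D$. Divide the primes of $D$ into two sides,
according to whether they divide $d$. By \eqref{eq:nonsplit}, each prime $v\mid D$ splits
in whichever of $\Q(\sqrt d)$ and $\Q(\sqrt{D/d})$ is unramified at $v$. In other words,
$v$ is a non-residue modulo an even number of primes on the opposite side.

For $v=s_w$, this says that $w$ and $q_2$ are on the same side. For $v=s'_w$, it says
that $s'_w$ is on the side of $w$. For $v=w$, it then says that $s_w$ is on that side
too. So every prime except $q_1$ is on one side, which proves (c).
\end{proof}

\subsection{End of the proof}
By Proposition~\ref{prop:K}(a), $\Sel(K,V)=\Sel(\Q,V)$. Extend $\ell$ to a cocycle
$G_\Q\to\Z_2(\eta)$. Let $\psi:G_\Q\to\F_2$ be the character of $\Q(\sqrt{q_1})$. By
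Proposition~\ref{prop:K}(c), after adding the cocycle $(1-\eta)/2$ if necessary, we have
\[
\ell\equiv\psi\pmod2 .
\]
The character $\psi$ is trivial on $G_v$ for $v\mid Mq_2\infty$; for $v=q_2$ this follows
from \eqref{eq:goldbach}. Form $\cU$ with $\chi=\eta$ and $\ell_1=\ell_2=\ell$. Let
$\Sigma_0$ be the set of places dividing $2Nd_0\infty$, and put
$\Sigma=\Sigma_0\cup\{q_1,q_2\}$.

Let $x\in\mathcal S$. We claim that $x$ has a finite local lift to $T\otimes\cU$ at every
place. Outside $\Sigma$ everything is unramified, and $q_1,q_2$ are silent. At $2$, and
at $v_0$ if it splits, apply Lemma~\ref{lem:local}. Every other $v\in\Sigma_0$ is
non-split. By \eqref{eq:nonsplit}, $\ell$ is then constant on
$G_v\smallsetminus G_{K_v}$, and the constant is even because $\psi|_{G_v}=0$. So
$\ell=b_v(1-\eta)$ on $G_v$ with $b_v\in\Z_2$. The elements $1+b_vt_i$ are
$G_v$-invariant, and $(1+b_vt_1)(1+b_vt_2)x$ is a lift.

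By Lemma~\ref{lem:integral}, $x$ has a Selmer lift $x+t_1x_1$ with $x_1$ valued in $T$.
Take $x_2=x_1$. For $v\in\Sigma_0$ we now complete $x+(t_1+t_2)x_1$ to a finite local
cocycle in $T\otimes\cU$, with last component $x_{3,v}$.
\begin{itemize}
\item If $v$ splits, take $x',x''$ from Lemma~\ref{lem:local}. Then $c=x_1-x'$ is a
finite cocycle. Add $t_1+t_2$ times the lift of $c$ given by the same lemma. This yields
$x_{3,v}=x''+2c'$.
\item If $v$ does not split, then $c=x_1-b_vx$ is a cocycle in $T(\eta)$. Add
$(t_1(1+b_vt_2)+t_2(1+b_vt_1))c$ to the lift above. This yields
$x_{3,v}=b_v^2x+2b_vc$.
\end{itemize}
In both cases $\bar x_{3,v}$ is $0$ or $\bar x$. So it is orthogonal at $v$ to $\bar y$,
for every $y\in\mathcal S$.

Now suppose that the class of $x$ lies in $S^{(3)}$, and let $x_3$ be given by
Lemma~\ref{lem:descent}. By \eqref{eq:z},
\[
z\equiv\psi\cup\bar x=-d\bar x_1\pmod{2T}.
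\]
Hence $x_1-x_3$ is a global cocycle in $V/2T$. We pair it with $y\in\mathcal S$ and apply
reciprocity. The places outside $\Sigma_0$ contribute zero. At $v\in\Sigma_0$ the
difference $x_{3,v}-x_3$ is a finite cocycle in $V$, so it is orthogonal to $y$. What
remains is
\begin{equation}\label{eq:rec}
\sum_{v\in\Sigma_0}\inv_v(\bar x_1\cup\bar y)=0 .
\end{equation}

On the other hand, $\bar x_1\cup\bar y-\psi\cup\varphi_{x,y}$ is a global $2$-cocycle in
$\mu_2$. Its local invariants are as follows.
\begin{itemize}
\item At $v\in\Sigma_0$ we get the terms of \eqref{eq:rec}, since $\psi|_{G_v}=0$.
\item At the other primes dividing $Mq_2$ we get zero. There $\psi|_{G_v}=0$, and
$\bar x_1,\bar y$ are unramified or the prime is silent.
\item At primes not dividing $Mq_1q_2$ we get zero, since everything is unramified.
\item At $q_1$ we get $\varphi_{x,y}(\tau)$, by Lemma~\ref{lem:heis}(b).
\end{itemize}
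Therefore $\varphi_{x,y}(\tau)=0$ for all $y\in\mathcal S$.

The lattice $\mathcal S\cap S^{(3)}$ is saturated in $\mathcal S$, so its image in
$\bar{\mathcal S}$ has dimension $\dim S^{(3)}$. We have shown that this image lies in
the kernel of the form \eqref{eq:rank}. Hence
$\dim S^{(3)}\leqslant r-2\lfloor r/2\rfloor$. Since $q_1$ can be arbitrarily large, this
proves Theorem~A. \qed

\section{Proof of Theorem B}

Let $\eta$ be the quadratic character of $K$. Take $\cO=\Z_p[\zeta]$, with $\zeta$ of
order $p$, and $\pi=\zeta-1$. All silent primes in this section are unramified in $K$.
Since $p$ is unramified in $K$, the fields $K$ and $\Q(E[p])$ are linearly disjoint.

\subsection{Local conditions}
Let $R=\cO$ or $\F_p$. We consider $R$-free $G_\Q$-modules $U$ which are successive
extensions of finite order characters congruent to $1$ or $\eta$ modulo $\pi$. We require
that, at each non-silent prime $v\ne p$, inertia acts through a group of order at most $2$.

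A local class in $T\otimes U$ is \emph{admissible} if it comes from $T^+\otimes U$ (for
$v=p$), or if it is unramified (for $v\ne p$). We have the following properties.
\begin{enumerate}
\item Admissibility is preserved by morphisms of $U$ and by reduction. A class is
admissible if its image under an $R$-split injection is.
\item Admissible cocycles lift to admissible cocycles along surjections of $R$-free modules.
\item The cup product of two admissible classes, under the Weil pairing, is zero.
\end{enumerate}
At $p$ these hold because $T^+$ is isotropic and because, as $a_p\not\equiv\pm1$, the
groups $H^0$ and $H^2$ of $T^\pm\otimes U/\pi$ vanish. At silent primes they are trivial.
At the other primes, exact sequences of modules $U$ split over $I_v$, and $G_v/I_v$ has
cohomological dimension one.

For $R=\cO$, admissible is the same as finite. Indeed, $H^1(\Q_p,T^-\otimes U)$ is
torsion-free. So is $H^1(I_v,T\otimes U)$ at non-silent $v\neq p$, since the component
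groups of $E$ and $E^K$ have order prime to $p$. For the same reasons, the everywhere
admissible classes in $E[p]$ and $E[p](\eta)$ form $\Sel_p(E)$ and $\Sel_p(E^K)=0$.

\subsection{First heights}
Let $\theta\in\{1,\eta\}$ and $R=\F_p$. A pairing $U\times U\to\F_p(\theta)$ induces a
pairing on $W=E[p]\otimes U$ with values in $\mu_p(\theta)$. Let $X,Y$ be everywhere
admissible cocycles in $W$. By (3) and the Hasse principle for the Brauer group of $K$,
we have $X\cup Y=d\varphi$.

Let $\psi$ be a cocycle in $\F_p(\theta)$ whose class is ramified only at silent primes.
By (2), at each place there is an admissible lift $X+tX'_v$ along $\psi$, that is, one
with $dX'_v=-\psi\cup X$. Put
\[
H_\psi(X,Y)=\sum_v\inv_v(X'_v\cup Y-\psi\cup\varphi).
\]
By (1) and (3) this does not depend on the $X'_v$. By reciprocity it vanishes if $X$ has
a global admissible lift along $\psi$.

It is also linear in $\psi$, because admissible lifts along $\psi$ and $\psi'$ add to an
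admissible lift along $\psi+\psi'$. To see this, apply (1) to the fibre product of the two
extensions, which embeds in their direct sum and maps onto their Baer sum.

\begin{lem}\label{lem:aux}
Let $\sigma\in G_\Q$ have profinite order prime to $p$, act on $E[p]$ as an element of
order $3$ of $\mathrm{SL}_2(\F_p)$, and satisfy $\theta(\sigma)=1$. Take finitely many
systems $(W,X,Y,\varphi)$ as above, with $X(\sigma)=Y(\sigma)=0$. Let
$G'\subset G_{K(E[p])}$ act trivially on all the $W$, and let $\tau\in[G',G']$. Fix an
identification $\mu_p=\F_p$ and a finite set of places $\Sigma$.

Then there are a silent prime $q\notin\Sigma$ with $\eta(q)=\eta(\sigma)$, and a cocycle
$\psi$ in $\F_p(\theta)$ whose class is ramified exactly at $q$ and trivial at $\Sigma$,
such that
\[
H_\psi(X,Y)=\varphi(\tau)
\]
for each of the systems.
\end{lem}

\begin{proof}
Enlarge $\Sigma$ to contain $p$, $\infty$ and all ramification of $K$, $E$ and the given
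data. Take a finite Galois extension, unramified outside $\Sigma$, through which these data
and the finite group $H^1(G_{\Q,\Sigma},\mu_p(\theta))$ factor. Choose $q\notin\Sigma$ with
Frobenius $\tau\sigma$ in it.

Every class in $H^1(G_{\Q,\Sigma},\mu_p(\theta))$ vanishes on $\tau$ and on $\sigma$, so it
is trivial at $q$. By Poitou--Tate duality there is a class $\psi$ ramified exactly at $q$
and trivial at $\Sigma$.

At $v\in\Sigma$ write $\psi=db$ and take $X'_v=-b\cup X$. The local cocycle is then
$-d(b\cup\varphi)$, whose invariant is zero. Outside $\Sigma\cup\{q\}$ everything is
unramified. At $q$ the invariant is $-c_\psi(\varphi(\tau))$ by Lemma~\ref{lem:heis}(b).
It remains to rescale $\psi$.
\end{proof}

\subsection{Second heights}
Fix $\sigma\in G_K$ as in Lemma~\ref{lem:aux}. As in \S\ref{ss:K}, let $\mathcal S$ be the
$\cO$-span of cocycles which vanish at $\sigma$ and represent a basis of the integral Selmer
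lattice. Put $\bar{\mathcal S}=\mathcal S/\pi\subset\Sel_p(E)$.

Let $\chi\equiv\eta\pmod\pi$, and let $\ell_i$ be cocycles in $R(\chi_i)$ such that $\cU$ is
a module of the kind considered above. Suppose that each $x\in\mathcal S\otimes R$ has
everywhere admissible lifts $x+t_ix_i$ to $T\otimes\cU_i$. For $R=\F_p$ this is automatic,
because the obstruction lies in the dual of $\Sel_p(E^K)=0$. The $x_i$ are unique up to
coboundaries, and we normalize them by $x_i(\sigma)=0$.

By (1) and (2), there are local cochains $x_{3,v}$ completing $x+t_1x_1+t_2x_2$ to an
admissible cocycle. Let $y\in\mathcal S\otimes R$. Since $H^3(G_{\Q,\Sigma},R(1))=0$, we can
write $z\cup y=d\varepsilon$, with $z$ as in \eqref{eq:z}. Put
\[
B(\ell_1,\ell_2)(x,y)=\sum_{v\in\Sigma}\inv_v(x_{3,v}\cup y+\varepsilon)\in R .
\]
This is independent of the $x_{3,v}$ by (3), of $\varepsilon$ by reciprocity, and of $\Sigma$.
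It is bilinear in $(x,y)$, commutes with reduction modulo $\pi$, and is unchanged when
$\ell_1$ and $\ell_2$ are exchanged.

\begin{prop}\label{prop:psi}
There is a cocycle $\psi$ in $\F_p(\eta)$, whose class is non-zero and ramified only at
silent primes split in $K$, such that $B(\psi,\psi)$ has rank at least
$2\lfloor r/2\rfloor$.
\end{prop}

\begin{proof}
We first express $B(\psi',\psi)$ as a first height. Take $\ell_1=\psi'$, $\ell_2=\psi$ and
$W=E[p]\otimes\cU_1$, with the pairing
\[
\langle a+t_1a_1,b+t_1b_1\rangle=a\cdot b_1-a_1\cdot b\in\mu_p(\eta).
\]
Put $X=x+t_1x_1$ and $Y=y+t_1y_1$, and write $X\cup Y=d\varphi$. We may take
$X'_v=x_2+t_1x_{3,v}$. Viewed as a cochain in $W(\eta)$, the global cochain $x_2$ has
differential $-\psi\cup X+t_1z$. So $\varepsilon=\psi\cup\varphi-x_2\cup Y$ satisfies
$d\varepsilon=z\cup y$, and
$X'_v\cup Y-\psi\cup\varphi=-(x_{3,v}\cup y+\varepsilon)$. Therefore
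\begin{equation}\label{eq:BH}
B(\psi',\psi)(x,y)=-H_\psi(X,Y).
\end{equation}
In particular $B(\psi',\psi)$ is linear in $\psi$, and by symmetry also in $\psi'$.

Let $\psi_0$ be any cocycle given by Lemma~\ref{lem:aux} with $\theta=\eta$. Choose an
alternating form $A$ on $\bar{\mathcal S}$ such that $B(\psi_0,\psi_0)-4A$ has rank at least
$2\lfloor r/2\rfloor$. This is possible: by adding an alternating matrix we can make any
matrix block triangular with $\lfloor r/2\rfloor$ diagonal blocks of size two. The
determinant of each such block is a monic quadratic in the remaining free entry.

We now construct $\psi_1,\psi_2,\dots$, each ramified at one new split silent prime, with
\begin{equation}\label{eq:cross}
B(\psi_0,\psi_n)=A,\qquad B(\psi_i,\psi_n)=0\quad(0<i<n).
\end{equation}
For $i<n$, write $x^{(i)}$ for the cochain $x_1$ attached to $\psi_i$, and
$\varphi^{(i)}_{x,y}$ for the corresponding $\varphi$. Let $G'$ be the common kernel of
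$\psi_0,\dots,\psi_{n-1}$ in $G_{K(E[p])}$. Since these characters ramify at distinct primes,
there is $g_1\in G_{K(E[p])}$ with $\psi_0(g_1)=1$ and $\psi_i(g_1)=0$ for $0<i<n$.

Let $\alpha,\beta$ be linear forms on $\bar{\mathcal S}$, and let $e_1,e_2$ be a symplectic
basis of $E[p]$. By \eqref{eq:onto} there are $g_2,h\in G'$ with $x(g_2)=\alpha(x)e_1$ and
$x(h)=\beta(x)e_2$ for all $x$. Put $g=[g_1,g_2]\in G'$. Then $x(g)=0$, and
\eqref{eq:cocycle} gives
\[
x^{(i)}(g)=\psi_i(g_1)x(g_2)-\psi_i(g_2)x(g_1)=\psi_i(g_1)\alpha(x)e_1 .
\]
By Lemma~\ref{lem:heis}(a),
\[
\varphi^{(i)}_{x,y}([g,h])=x^{(i)}(g)\cdot y(h)-y^{(i)}(g)\cdot x(h)
=\psi_i(g_1)\bigl(\alpha(x)\beta(y)-\alpha(y)\beta(x)\bigr).
\]
So a suitable product $\tau$ of such commutators has $\varphi^{(0)}(\tau)=-A$ and
$\varphi^{(i)}(\tau)=0$ for $0<i<n$. Lemma~\ref{lem:aux} and \eqref{eq:BH} now provide
$\psi_n$ satisfying \eqref{eq:cross}.

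We have no control over the forms $B(\psi_n,\psi_n)$, but they lie in a finite set. Choose
$p$ positive indices $n_1,\dots,n_p$ at which they coincide, and put
\[
\psi=\psi_0+\psi_{n_1}+\dots+\psi_{n_{p-1}}-\psi_{n_p}.
\]
The $p$ equal diagonal terms add to zero. Hence
\[
B(\psi,\psi)=B(\psi_0,\psi_0)+2(p-2)A=B(\psi_0,\psi_0)-4A.\qedhere
\]
\end{proof}

\subsection{Lifting $\psi$ to characteristic zero}

\begin{prop}\label{prop:xi}
Let $\psi$ be as in Proposition~\ref{prop:psi}. There are infinitely many characters
$\xi:G_\Q\to\cO^\times$ of order $p$, ramified only at silent primes, such that
\begin{enumerate}
\item[(a)] $\psi$ is the reduction of a cocycle in $\cO(\eta\xi)$,
\item[(b)] $\Sel(\Q,V(\xi))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\mathrm{SL}_2(\F_p)$ is perfect. So the condition of being silent is independent of
any Chebotarev condition in a solvable extension of $\Q(\mu_p)$.

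\emph{Isolating $\psi$.} Let $Q$ be the set of primes at which the class of $\psi$ ramifies.
For $q\in Q$, let $L_q\subset\Hom(G_q,\F_p)$ be the line spanned by $\psi$. Let
$\cH\subset H^1(\Q,\F_p(\eta))$ consist of the classes which are unramified outside
$Q\cup\{p\}$ and lie in $L_q$ at each $q\in Q$. Let $\cH^\perp\subset H^1(\Q,\mu_p(\eta))$ be
the dual Selmer group. The Greenberg--Wiles formula gives $\dim\cH-\dim\cH^\perp=1$, the only
contribution coming from $p$.

Suppose that $\cH\ne\F_p\psi$. Take $\psi'\in\cH\smallsetminus\F_p\psi$ and
$0\ne\kappa\in\cH^\perp$. The modules $\F_p(\eta)$ and $\mu_p(\eta)$ are not isomorphic. So
there is a split silent prime $q\notin Q$ at which $\psi$ is trivial while $\psi'$ and $\kappa$
are not. Add $q$ to $Q$, and let $L_q$ be any ramified line.

By reciprocity against $\kappa$, every class in the new group $\cH$ is unramified at $q$, and
hence trivial at $q$. So the new group is a subgroup of the old one which contains $\psi$ but
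not $\psi'$. Repeating this, we may assume that $\cH=\F_p\psi$.

\emph{Choosing $\xi$.} Every non-trivial element of $\Q^\times/\Q^{\times p}$ remains
non-trivial at infinitely many silent primes inert in $K$. By Poitou--Tate duality there is
therefore a homomorphism $\lambda_0:G_\Q\to\F_p$ which spans $L_q$ at each $q\in Q$, is trivial
at $p$, and is otherwise ramified only at inert silent primes.

Apply Lemma~\ref{lem:aux} with $\theta=1$, $W=E[p]$, a basis of $\Sel_p(E)$, and an element
$\sigma$ with $\eta(\sigma)=-1$. By \eqref{eq:onto} and Lemma~\ref{lem:heis}(a), the forms
$\varphi(\tau)$ include all $\alpha\otimes\beta+\beta\otimes\alpha$, and hence all symmetric
forms on $\Sel_p(E)$. Any matrix becomes invertible after adding a suitable symmetric one.

We thus find $\lambda_1$, trivial at $Q\cup\{p\}$ and ramified at one arbitrarily large inert
silent prime, such that $H_\lambda$ is non-degenerate on $\Sel_p(E)$ for
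$\lambda=\lambda_0+\lambda_1$. Put $\xi=\zeta^\lambda$. Then $\cO(\xi)/\pi^2$ is
$\F_p[t]/(t^2)$, with $G_\Q$ acting by $1+\lambda t$.

\emph{Proof of (b).} A non-zero Selmer class in $V(\xi)$ can be scaled to an integral class
with non-zero reduction $x\in\Sel_p(E)$. Its reduction modulo $\pi^2$ is an admissible lift of
$x$ along $\lambda$. So $H_\lambda(x,\cdot)=0$, a contradiction.

\emph{Proof of (a).} Let $\Sigma$ consist of $p$, $\infty$ and the primes at which $\eta\xi$
ramifies. The module $H^1(G_{\Q,\Sigma},\cO(\eta\xi))$ is torsion-free. It has positive rank by
the Euler characteristic formula, since $\eta\xi$ is odd. Take an element of it with non-zero
reduction $\psi'$.

The group $H^1(\Q_v,\F_p(\eta))$ vanishes at inert silent primes and at primes ramified in $K$.
At $q\in Q$, the existence of a lift of $\psi'$ modulo $\pi^2$ gives $\lambda\cup\psi'=0$. The
cup product on the plane $\Hom(G_q,\F_p)$ is alternating and non-degenerate, so
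$\psi'|_{G_q}\in L_q$. Thus $\psi'\in\cH=\F_p\psi$. Rescaling and adding a coboundary gives (a).
\end{proof}

\subsection{End of the proof}
Take $\psi$ and $\xi$ as in Propositions~\ref{prop:psi} and~\ref{prop:xi}. Let $F$ be the field
cut out by $\xi$, and put $k=KF$ and $\chi=\eta\xi$.

The $\pi$-torsion of the Selmer group of $(V/T)(\chi^{\pm1})$ consists of classes in
$H^1(\Q,E[p](\eta))$ which are locally reductions of finite classes. It therefore lies in
$\Sel_p(E^K)=0$, and these Selmer groups vanish. Together with Proposition~\ref{prop:xi}(b) and
conjugation by $\Gal(L/\Q_p)$, this gives $\Sel(k,V)=\Sel(\Q,V)$.

Let $\ell_1$ be the cocycle of Proposition~\ref{prop:xi}(a), and let $\ell_2$ be its conjugate
under $\zeta\mapsto\zeta^{-1}$. Both reduce to $\psi$. By (2) and Lemma~\ref{lem:integral}, every
$x\in\mathcal S$ has admissible lifts to $T\otimes\cU_i$. So $B(\ell_1,\ell_2)$ is defined over
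$\cO$. It reduces to $B(\psi,\psi)$, and hence has rank at least $2\lfloor r/2\rfloor$.

Put $\ell=(\ell_1+\ell_2)|_{G_k}\in H^1(k,L)^-$, and let $x\in\mathcal S$ represent a class in
$S^{(3)}_\ell$. Take $x_3$ from Lemma~\ref{lem:descent}. Then $x_3\cup y+\varepsilon$ is a global
cocycle in $L(1)$, and each $x_3-x_{3,v}$ is finite and so orthogonal to $y$. By reciprocity,
$B(\ell_1,\ell_2)(x,y)=0$ for all $y\in\mathcal S$. Therefore
\[
\dim S^{(3)}_\ell\leqslant r-2\lfloor r/2\rfloor .
\]

By Lemma~\ref{lem:open}, this inequality defines a Zariski open subset of the $p$-dimensional
affine space $H^1(k,\Q_p)^-$. The subset is stable under scaling, and we have just found an
$L$-point in it. So its complement is contained in the zero set of a non-zero homogeneous
polynomial over $\Q_p$. This proves Theorem~B. \qed

\end{document}
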